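\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}

\begin{document}
\sloppy
\title{Uniform geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A geometric lattice is \emph{uniform} if any two of its upper intervals with the same rank are isomorphic. Stanley asked whether these lattices can be classified. We show that those belonging to infinite uniform sequences are exactly the iterated truncations of Boolean lattices, Dowling lattices and finite projective geometries. We also treat single lattices, assuming only that upper intervals of equal rank have equally many atoms. Once that number is fixed in rank two, all but finitely many such lattices are truncations of Boolean lattices, of Dowling lattices, or of lattices representable over a finite field.
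\end{abstract}
\maketitle

\section{Introduction}

A sequence $(M_0,M_1,\dotsc)$ of simple matroids is \emph{uniform} if $r(M_n)=n$ for all $n$, and $\si(M_n/e)\cong M_{n-1}$ for all $n\ge 1$ and $e\in E(M_n)$. The familiar examples, which we call the \emph{standard families}, are
\begin{itemize}
\item the free matroids $U_{n,n}$,
\item the Dowling geometries $Q_n(\Gamma)$ over a finite group $\Gamma$, which are the cliques $M(K_{n+1})$ when $\Gamma$ is trivial, and
\item the projective geometries $\PG(n-1,q)$ over a finite field.
\end{itemize}
Further examples come from truncation. Let $T^k(M)$ denote the matroid on $E(M)$ with rank function $\min(r_M(X),r(M)-k)$. We prove that nothing else occurs.

\begin{theorem}\label{main}
A sequence $(M_n)$ of simple matroids with $r(M_n)=n$ is uniform if and only if there are a standard family $(G_n)$ and an integer $k\ge 0$ such that $M_n\cong T^k(G_{n+k})$ for all $n\ge 2$.
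\end{theorem}

Uniformity goes back to Dowling \cite{dowling}. Under this hypothesis the Whitney numbers of the two kinds form inverse matrices, as the Stirling numbers do. Stanley \cite[Exercise 3.130(b)]{stanley} lists the classification of uniform geometric lattices as an open problem. Uniform sequences are also the `nice families' for which Proudfoot, Xu and Young \cite{pxy} obtain recursions for Kazhdan--Lusztig polynomials.

The closest earlier result that we know is the classification of varieties of matroids by Kahn and Kung \cite{kk}. It gives Theorem~\ref{main}, with $k=0$, under the extra assumption that the minors of the $M_n$ form a class closed under direct sums. That assumption supplies modular hyperplanes, which we do not have. Indeed, a modular hyperplane of $M_n$ has $|M_{n-1}|$ elements, whereas a hyperplane of $T^k(G_{n+k})$ has at most $|G_{n-1}|$. This comparison also gives the following.

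\begin{corollary}
If $(M_n)$ is uniform and $M_n$ has a modular hyperplane for some $n\ge 3$, then $(M_n)$ is a standard family.
\end{corollary}

In particular, the standard families are the only uniform sequences of supersolvable geometric lattices. Such sequences are used by Hopkins \cite{hopkins} to construct upho lattices.

\subsection*{Single lattices}

Stanley's question concerns one lattice at a time. Every projective plane is uniform, so some restriction on the rank is to be expected. When the rank is large, it is enough to count points. Call a matroid $M$ \emph{equable} if, for each $j$, all rank-$j$ contractions of $M$ have the same number $w_j(M)$ of points. A matroid whose lattice of flats is uniform is certainly equable.

\begin{theorem}\label{single}
Let $t\ge 2$ be an integer. If $M$ is a simple equable matroid with $w_2(M)=t$ whose rank is sufficiently large in terms of $t$, then $M=T^k(N)$ for some $k\ge 0$, where either
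\begin{enumerate}
\item $N$ is a free matroid,
\item $N$ is a Dowling geometry, or
\item\label{projective} for some prime power $q$, the matroid $N$ is $\GF(q)$-representable and each of its rank-$4$ contractions simplifies to $\PG(3,q)$.
\end{enumerate}
\end{theorem}

Thus there are only finitely many exceptions for each $t$. We give no explicit bound on their rank. Nor do we list the equable matroids in (\ref{projective}), which need not come from whole projective geometries. Affine geometries are examples, and for $q\ge 3$ one may delete from $\PG(n-1,q)$ any set with no three points collinear.

Our method comes from the work of Geelen and Nelson \cite{gn} on matroids denser than a clique. They contract until the surplus density appears as an additional point on a spanning clique. Contracting that point lowers the rank while keeping almost all points of the clique, and truncated cliques are one of the outcomes. We repeat this step until no additional point remains, as the same authors do for projective geometries in \cite{gnexp}. Equability and Ramsey's theorem then force a truncation. For Theorem~\ref{single} we use a second idea from \cite{gn}, namely carrying a small restriction along while contracting onto a clique. The connectivity reduction of \cite{gn} enters through a later theorem of Geelen, Nelson and Walsh \cite{gnw}, which provides our Dowling minors.

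\section{Preliminaries}

Our terminology follows Oxley \cite{oxley}, and matroids are finite. \emph{Points}, \emph{lines} and \emph{planes} are flats of rank $1$, $2$ and $3$. A line is \emph{long} if it has at least three points, and $\elem(M)$ is the number of points of $M$. The \emph{corank} of a set $X$ is $r(M/X)$. The \emph{excess} of a nonloop $e$ is
\[\elem(M)-\elem(M/e)-1=\sum_{L}(\elem(M|L)-2),\]
where $L$ ranges over the lines containing $e$. An element is \emph{single} if it is a nonloop and is parallel to no other element.

The Dowling geometry $Q=Q_n(\Gamma)$ is defined on a set $V$ of $n$ \emph{vertices}. Its elements are the \emph{joints} $b_i$ for $i\in V$, and the \emph{edges} $[i,j;g]=[j,i;g^{-1}]$ for distinct $i,j\in V$ and $g\in\Gamma$. Its long lines are the \emph{coordinate lines} $\{b_i,b_j\}\cup\{[i,j;g]:g\in\Gamma\}$ and the \emph{edge-triangles} $\{[i,j;g],[j,l;h],[i,l;gh]\}$. For $A\subseteq V$, the joints indexed by $A$ span a modular flat $Q[A]$.

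A flat of corank $k$ is specified by a set $A\subseteq V$, a partition of $V-A$ into $k$ parts, and a function $\gamma\colon V-A\to\Gamma$. It consists of $Q[A]$ and the edges $[i,j;\gamma(i)^{-1}\gamma(j)]$ with $i$ and $j$ in a common part. Each contraction of $Q$ simplifies to a Dowling geometry over $\Gamma$ whose joints are images of joints. See \cite{dowling} for these facts.

The \emph{kind} of a standard family is `free', `Dowling of order $a$' where $a=|\Gamma|$, or `projective of order $q$'. There are finitely many families of each kind, and the kind determines $g_n=|G_n|$, which is respectively
\[n,\qquad a\tbinom n2+n,\qquad \tfrac{q^n-1}{q-1}.\]

\begin{lemma}\label{standard}
Let $(G_n)$ be a standard family.
\begin{enumerate}
\item Each rank-$j$ contraction of $G_n$ simplifies to $G_j$. Hence each rank-$j$ restriction of $G_n$ embeds in $G_j$.
\item Each rank-$j$ set in $G_n$ lies in a modular flat of rank at most $2j$.
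\item\label{lineclosed} If $X\subseteq E(G_n)$ contains the line through any two of its elements, then $X$ is a flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the Dowling case of (\ref{lineclosed}) needs comment. In the graph on $V$ formed by the edges in $X$, any two vertices of a component are adjacent. If a component with vertex set $A$ carries a joint in $X$ or two edges with the same ends, then $Q[A]\subseteq X$. There is at most one such component. In any other component, the edges on any three vertices form an edge-triangle. So $X$ has the form described above.
\end{proof}

The next theorem is due to Ramsey for free matroids, and to Graham, Leeb and Rothschild \cite{glr} for projective geometries. For Dowling geometries it is the theorem of Graham and Rothschild \cite{gr} with alphabet $\Gamma\cup\{0\}$, constant set $\{0\}$, and $\Gamma$ acting by multiplication. In that setting the $k$-parameter sets correspond to the flats of corank $k$, with inclusion reversed.

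\begin{theorem}\label{ramsey}
Let $(G_n)$ be a standard family, let $m\ge k\ge 0$, and let $n$ be sufficiently large. For every $2$-colouring of the corank-$k$ flats of $G_n$, there is a corank-$m$ flat $F$ such that all corank-$k$ flats containing $F$ have the same colour.
\end{theorem}

For a class $\cM$ closed under minors and isomorphism, let $h_\cM(n)$ be the greatest number of points in a member of rank at most $n$. The following statement combines the Growth-rate Theorem \cite{gkw} with its refinement in \cite{gnw}.

\begin{theorem}\label{growth}
If $\cM$ is a minor-closed class with $h_\cM(2)<\infty$, then there is a constant $c$ such that one of the following holds for all $n$:
\begin{enumerate}
\item\label{glin} $h_\cM(n)\le cn$;
\item\label{glift} $h_\cM(n)\le cn^2$, and $\cM$ contains all $\Gamma$-lift matroids for some nontrivial finite group $\Gamma$;
\item\label{gdow} $|\Gamma|\binom n2+n\le h_\cM(n)\le|\Gamma|\binom n2+cn$ and $Q_n(\Gamma)\in\cM$, for a fixed finite group $\Gamma$; or
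\item\label{gproj} $\frac{q^n-1}{q-1}\le h_\cM(n)\le cq^n$ and $\PG(n-1,q)\in\cM$, for a fixed prime power $q$.
\end{enumerate}
\end{theorem}

We need just one example of a $\Gamma$-lift matroid. Double each edge of $K_n$, give the two copies different labels, and add an unbalanced loop. The resulting lift matroid has rank $n$, and the added element lies on $\binom n2$ long lines.

We also use a theorem of Geelen, Gerards and Whittle \cite{ggw}.

\begin{theorem}\label{cocircuits}
For all positive integers $\ell,m,p$, every matroid of sufficiently large rank with no $U_{2,\ell+2}$-minor and no $M(K_m)$-minor has $p$ disjoint cocircuits.
\end{theorem}

Finally, outcome (\ref{projective}) of Theorem~\ref{single} requires a special case of Kantor's embedding theorem \cite{kantor}.

\begin{theorem}\label{embedding}
If $r(M)\ge 4$ and every rank-$4$ contraction of $M$ simplifies to $\PG(3,q)$, then $M$ is $\GF(q)$-representable.
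\end{theorem}

\section{Quotients}

A matroid $N$ on $E(G)$ is a \emph{quotient} of $G$ if each flat of $N$ is a flat of $G$. Equivalently, the function $\delta(X)=r_G(X)-r_N(X)$ is nondecreasing; see \cite[Section 7.3]{oxley}. We call $r(G)-r(N)$ the \emph{depth} of the quotient. If $N$ is a quotient of $G$, then $N/X$ is a quotient of $G/X$. Extending $N$ by an element and contracting that element gives another quotient of $G$.

In this section $(G_n)$ is a standard family. We first give a test for being a truncation.

\begin{lemma}\label{test}
Let $N$ be a quotient of $G=G_{n+k}$ of rank $n\ge 2$. If every rank-$2$ contraction of $N$ has $g_{k+2}$ points, then $N=T^k(G)$.
\end{lemma}
\begin{proof}
Otherwise some $n$-element independent set of $G$ lies in a hyperplane $H$ of $N$. Let $J\subseteq H$ be independent in $N$ with $|J|=n-2$. The set $H-J$ has rank at least $2$ in $G/J$ and rank $1$ in its quotient $N/J$. Thus $\elem(N/J)<\elem(G/J)=g_{k+2}$, a contradiction.
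\end{proof}

The next lemma says that contracting a new point costs little. Compare \cite[Section 4]{gn} for cliques and \cite{gnexp} for projective geometries.

\begin{lemma}\label{loss}
Let $N$ be a quotient of $G=G_n$ of depth at most $k$. Let $N^+$ be an extension of $N$ by a nonloop $e$ that is parallel to no element of $N$. Then $\elem(N)-\elem(N^+/e)\le g_2\,g_{k+1}\,g_{4k+4}$.
\end{lemma}
\begin{proof}
Let $\cL$ be the set of lines of $G$ that span $e$ in $N^+$. Contracting $e$ creates no new loop, and two elements that become parallel lie on a member of $\cL$. So it suffices to show that $|\cL|\le g_{k+1}g_{4k+4}$.

Suppose that $Z$ is a flat of $G$ of rank at most $1$, and that $L_1,\dotsc,L_{k+2}\in\cL$ contain $Z$ and are mutually skew in $G/Z$. Let $X_i=L_1\cup\dotsb\cup L_i$. For some $i\in\{1,\dotsc,k+1\}$ we have $\delta(X_i)=\delta(X_{i+1})$, and then
\[r_N(X_{i+1})-r_N(X_i)=r_G(L_{i+1})-r_G(Z)\ge r_N(L_{i+1})-r_N(Z).\]
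Hence $X_i$ and $L_{i+1}$ are skew in $N/Z$. Both span $e$, so $Z$ spans $e$, contrary to hypothesis. There are therefore no such $Z$ and $L_1,\dotsc,L_{k+2}$.

It follows that a maximal mutually skew subfamily of $\cL$ has at most $k+1$ members, and so lies in a modular flat $F$ of rank at most $4k+4$. No member of $\cL$ is skew to $F$, so each contains a point of $F$. The members through a given point $Z$ span a set of rank at most $k+1$ in $G/Z$, so there are at most $g_{k+1}$ of them.
\end{proof}

\section{Excess}

Given a sequence $w=(w_0,w_1,\dotsc)$, let $\cE$ be the class of matroids $M$ such that $\elem(M/X)=w_{r(M/X)}$ for all $X\subseteq E(M)$. This class is closed under contraction, and membership depends only on $\si(M)$. We call $w$ \emph{feasible} if $\cE$ has members of arbitrarily large rank. In this section and the next two, $w$ is a fixed feasible sequence and all constants may depend on it.

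Let $d_n=w_n-w_{n-1}-1$. Every rank-$n$ minor of a member of $\cE$ is a spanning restriction of a member of $\cE$. So it has at most $w_n$ points, and its nonloops have excess at most $d_n$. We use this without further mention.

\begin{lemma}\label{dichotomy}
Either $(d_n)$ is bounded, or $d_n\ge n-1$ for all $n\ge 1$.
\end{lemma}
\begin{proof}
Suppose that $(d_n)$ is unbounded and let $n\ge 2$. Lines have at most $w_2$ points, so some $M\in\cE$ has a nonloop $e$ on more than $w_{n-2}$ long lines. Among these are $n-1$ lines giving independent points of $M/e$. Their union is a rank-$n$ restriction in which $e$ has excess at least $n-1$.
\end{proof}

\begin{lemma}\label{sparse}
If $(d_n)$ is bounded, then $d_n=0$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Let $D=\max_n d_n$.

\begin{claim}
We have $d_{n-1}\le d_n$ for all sufficiently large $n$.
\end{claim}
\begin{proof}[Proof of claim:]
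Suppose that $n$ is large and $d_{n-1}>d_n$. Let $M\in\cE$ be simple of rank $n$, and let $u\in E(M)$. Every $x\ne u$ has greater excess in $M/u$ than in $M$, so lies in a triangle of $M/u$ that is independent in $M$. We will choose $D+1$ such triangles that are mutually skew in $M/u$.

Suppose that at most $D$ have been chosen, and let $Z$ be their union together with $u$. Then $r_M(Z)\le 2D+1$, so $|M|-\elem(M/Z)\le(2D+1)(D+1)$. Thus the set $S$ of elements of $M$ that are not single elements of $M/Z$ has size at most $2(2D+1)(D+1)$. In $M/u$, each point shares a long line with at most $2D$ other points. Since $n$ is large, some $x\notin S$ lies in no triangle of $M/u$ that meets $S$. A triangle through $x$ therefore has rank $2$ in $M/Z$, and we can make the next choice.

Each chosen triangle spans $u$ in $M$, so together with $u$ contains a circuit through $u$ of size $3$ or $4$. Contract an element other than $u$ from each of these circuits that has size $4$. By skewness, $u$ now lies on $D+1$ long lines, contradicting the definition of $D$.
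\end{proof}

So there are $d$ and $n_0$ such that $d_n=d$ for all $n\ge n_0$. Since $w_n=O(n)$, the members of $\cE$ have no large clique minor. By Theorem~\ref{cocircuits}, some $M\in\cE$ has disjoint cocircuits $C_0,\dotsc,C_{n_0}$. After contracting all other elements and simplifying, we may assume that $M$ is simple and that these cocircuits partition $E(M)$. By orthogonality, each long line lies within one of them. Let $Y=E(M)-C_0$.

Let $I\subseteq C_0$, and suppose that $(M/I)|Y$ is simple. The sets $C_1,\dotsc,C_{n_0}$ are cocircuits of $M/I$. Hence $r(M/I)\ge n_0$, and no element of $C_0-I$ is parallel to an element of $Y$. Each $y\in Y$ has excess $d$ in $M|Y$, so has excess at least $d$ in the simple quotient $(M/I)|Y$. Its excess in $M/I$ is exactly $d$. Therefore no long line of $M/I$ contains both an element of $Y$ and a nonloop in $C_0$. In particular, contracting a further nonloop in $C_0$ leaves the restriction to $Y$ simple.

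Starting with $I=\varnothing$, we can continue until $C_0-I$ has rank $1$ in $M/I$. The corresponding point lies on no long line, so $d=0$.
\end{proof}

\begin{lemma}\label{kind}
There are a kind, with size function $g$, and an integer $c$ such that $w_n\le g_{n+c}$ for all $n$, and such that, for each $n$, every member of $\cE$ of sufficiently large rank has a rank-$n$ standard minor of that kind. Unless the kind is free, $d_n\ge n-1$ for all $n\ge 1$.
\end{lemma}
\begin{proof}
If $(d_n)$ is bounded, then the free kind works by Lemma~\ref{sparse}. Otherwise $d_n\ge n-1$ for all $n\ge 1$, by Lemma~\ref{dichotomy}. Let $\cF\subseteq\cE$ have members of arbitrarily large rank, and let $\cM$ be its closure under minors. Then $h_\cM(n)=w_n$.

Apply Theorem~\ref{growth}. Outcome (\ref{glin}) is impossible since $w_n\ge\binom{n+1}{2}$. Outcome (\ref{glift}) would give $d_n\ge\binom n2$ for all $n$, which is incompatible with $w_n=O(n^2)$. So (\ref{gdow}) or (\ref{gproj}) holds, and the required upper bound follows. The growth of $w$ determines the kind that arises, so it does not depend on $\cF$. Consequently the members of $\cE$ with no rank-$n$ standard minor of this kind have bounded rank.
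\end{proof}

\section{Spanning geometries}

From now on, the standard geometries associated with $w$ are those of the kind given by Lemma~\ref{kind}. Note that $w_n\ge g_n$. Let $k\ge 0$ be least such that $w_n\le g_{n+k}$ for all $n\ge 2$, and fix $j_0\ge 2$ with
\begin{equation}\label{jzero}
w_{j_0}>g_{j_0+k-1}.
\end{equation}
A matroid of rank $n\ge 2$ is \emph{good} if it simplifies to $T^k(G_{n+k})$ for a standard family of this kind. Contractions of good matroids are good, provided that they have rank at least $2$.

We first contract away everything outside a standard restriction, while keeping a prescribed small set intact.

\begin{lemma}\label{cover}
Suppose that the kind is not free. Let $s\ge 0$, and let $n$ be sufficiently large in terms of $s$. Suppose that $M\in\cE$ has a rank-$n$ standard restriction $G$, and that $r_M(X)\le s$. Then there is a set $C\subseteq E(M)-(X\cup E(G))$, skew to $X$, such that every point of $M/C$ is spanned by an element of $G$, and $(M/C)|E(G)$ is a quotient of $G$ of depth at most $k$.
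\end{lemma}
\begin{proof}
Let $b=g_2g_{k+1}g_{4k+4}$. Repeatedly contract a nonloop outside $E(G)$ that is neither spanned by $X$ nor parallel to an element of $G$, until there is none. At every stage the restriction to $E(G)$ is a quotient of $G$, and each step either leaves it unchanged or increases its depth by one.

If the depth reaches $k+1$, then by Lemma~\ref{loss} we have a minor of rank $n-k-1$ with at least $g_n-(k+1)b$ points. But $w_{n-k-1}\le g_{n-1}\le g_n-n$, so this is impossible for large $n$.

Let $M/C$ be the final matroid. A point of $M/C$ that is not spanned by an element of $G$ lies in the closure of $X$, so there are at most $w_s$ such points. By Lemma~\ref{loss}, each has excess at most $b+w_s$. On the other hand, every nonloop of $M/C$ has excess at least $n-k-1$. For large $n$ there is thus no such point.
\end{proof}

\begin{lemma}\label{generic}
Let $N\in\cE$ have rank at least $j_0$ and be a quotient of a standard geometry $G$, of depth at most $k$. Then the depth is $k$, and $N|Z=G|Z$ whenever $r(N/Z)\ge j_0$. Moreover, if $m\ge j_0$ and $r(N)$ is sufficiently large in terms of $m$, then $N$ has a good contraction of rank $m$.
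\end{lemma}
\begin{proof}
Let $k'$ be the depth. If $r(N/Z)=j_0$, then
\[w_{j_0}=\elem(N/Z)\le\elem(G/Z)=g_{j_0+k'-\delta(Z)}.\]
By (\ref{jzero}) we have $k'=k$ and $\delta(Z)=0$. The first assertion follows since $\delta$ is nondecreasing.

Colour each corank-$k$ flat of $G$ according to whether it spans $N$. By Theorem~\ref{ramsey}, there is a flat $F$ of corank $m+k$ in $G$ such that all corank-$k$ flats containing $F$ have the same colour. Since $r(N/F)\ge m$, we have $\delta(F)=0$ and $r(N/F)=m$.

Extend a basis of $F$ to a basis of $N$. Its closure in $G$ has corank $k$, contains $F$, and spans $N$. So every corank-$k$ flat containing $F$ spans $N$. That is, every $m$-element independent set of $G/F$ is a basis of $N/F$, and so $N/F=T^k(G/F)$.
\end{proof}

\begin{theorem}\label{good}
For each $m\ge 2$, every member of $\cE$ of sufficiently large rank has a good contraction of rank $m$. In particular, $w_n=g_{n+k}$ for all $n\ge 2$.
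\end{theorem}
\begin{proof}
We may assume that $m\ge j_0$. If the kind is free, then $w_n-n$ is nondecreasing and so is eventually equal to $k$. A simple member of $\cE$ of large rank is then a depth-$k$ quotient of a free matroid. For the other kinds, Lemmas~\ref{kind} and~\ref{cover}, with $X=\varnothing$, give a contraction with the same simplification as a quotient of a large standard geometry of depth at most $k$. In each case Lemma~\ref{generic} applies.
\end{proof}

This is enough for Theorem~\ref{main}. The next two sections show how to undo the contractions, as Theorem~\ref{single} requires.

\section{Small restrictions}

In this section the kind is Dowling of order $a$. The following lemma plays the role of the results on complete bipartite graphs in \cite[Section 5]{gn}. Here we must retain the whole group.

\begin{lemma}\label{restriction}
Let $s\ge 0$ and $n\ge 3$. If $M\in\cE$ has sufficiently large rank and $r_M(X)=s$, then there is a set $C$, skew to $X$, such that $M/C$ has a $Q_n(\Gamma)$-restriction with $|\Gamma|=a$.
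\end{lemma}
\begin{proof}
Let $m$ be large in terms of $s$ and $n$. Apply Theorem~\ref{good} to $M/X$, and contract a suitable independent set of $M/X$. We may then assume that $M$ is simple and $\si(M/X)=T^k(Q)$, where $Q=Q_m(\Gamma)$.

Let $S$ be the set of elements of $M$ that are not single elements of $M/X$. We identify $E(M)-S$ with a subset of $E(Q)$. Put
\[\sigma=|M|-\elem(M/X)=g_{m+s}-g_m.\]
Then $|S|\le 2\sigma=O(m)$. Call an edge-triangle of $Q$ \emph{broken} if it is contained in $E(M)-S$ and is independent in $M$.

\begin{claim}
There are $O(m^2)$ broken edge-triangles.
\end{claim}
\begin{proof}[Proof of claim:]
For $x\in E(M)-S$, let $\beta(x)$ be the number of broken edge-triangles through $x$, and let $\lambda(x)$ be the number of pairs in $S$ that are collinear with $x$. The set $S$ meets at least $|S|-\lambda(x)$ parallel classes of $M/x$, and at most $|S|-\sigma$ parallel classes of $M/(X\cup x)$. Each broken edge-triangle through $x$ gives a further parallel class of $M/(X\cup x)$, disjoint from $S$, that consists of two points of $M/x$. Hence
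\[\sigma-\lambda(x)+\beta(x)\le\elem(M/x)-\elem(M/(X\cup x))=g_{m+s-1}-g_{m-1}\le\sigma.\]
So $\sum_x\beta(x)\le\sum_x\lambda(x)\le w_2|S|^2$.
\end{proof}

Only $O(m)$ edges of $Q$ lie outside $E(M)-S$. So the probability that a random set of $2n$ vertices supports such an edge or a broken edge-triangle is $O(1/m)$. Choose vertices $1,\dotsc,n,1',\dotsc,n'$ supporting neither. If $a=1$, then the edges on $n+1$ of these vertices are spanned in $M$ by a star. They therefore form a set skew to $X$, and give the required restriction. Suppose that $a\ge 2$.

Contract the edges $[i,i';1]$, which form a set skew to $X$, and call the result $M_1$. For $\alpha\ne 1$ let $p_i(\alpha)=[i,i';\alpha]$. This element represents the joint $b_i$ in $M_1/X$. Fix distinct $i,j\in\{1,\dotsc,n\}$, and write $x_g=[i,j;g]$.

\begin{claim}
The elements $x_g$, $p_i(\alpha)$ and $p_j(\alpha)$ all lie on one line of $M_1$.
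\end{claim}
\begin{proof}[Proof of claim:]
In $M_1$, the element $x_g$ is parallel to $[i',j;g]$. The edge-triangles on $i,i',j$ now show that, for $g\ne h$, the line through $x_g$ and $x_h$ contains $p_i(hg^{-1})$. Similarly it contains $p_j(h^{-1}g)$. This line is skew to $X$, so it has exactly one point $p$ representing $b_i$ and exactly one point $p'$ representing $b_j$. Call the set of all $f\in\Gamma$ for which $x_f$ is on such a line a \emph{block}. It suffices to show that $\Gamma$ is a block.

Whether $x_g$ and $x_h$ are collinear with a given $p$ depends only on $hg^{-1}$. This equivalence relation on $\Gamma$ is therefore invariant under right multiplication, so its classes are the right cosets of a subgroup. Thus each block is a right coset, and its right translates are blocks with the same point $p$. Likewise its left translates are blocks with the same point $p'$.

So the blocks containing $1$ are subgroups, they partition $\Gamma-\{1\}$, and they are permuted by conjugation. Let $H$ be one of them. If $gH=Hg$, then this block has the same points $p$ and $p'$ as $H$, and so equals $H$. Hence $H$ is its own normaliser, and its conjugates cover exactly $a-a/|H|\ge a/2$ nonidentity elements. There can thus be only one conjugacy class of such subgroups. It follows that $a-a/|H|=a-1$, so $H=\Gamma$.
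\end{proof}

Fix $\alpha\ne 1$, and let $Y$ consist of $p_1(\alpha),\dotsc,p_n(\alpha)$ and all edges on $\{1,\dotsc,n\}$. By the claim, $r_{M_1}(Y)\le n=r_{M_1/X}(Y)$. So $M_1|Y=(M_1/X)|Y\cong Q_n(\Gamma)$.
\end{proof}

\begin{corollary}\label{local}
Let $s\ge 0$. If $M\in\cE$ has sufficiently large rank, then each simple restriction of $M$ of rank at most $s$ embeds in a Dowling geometry over a group of order $a$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{restriction} and~\ref{cover}, it is isomorphic to a restriction of some $N\in\cE$ of rank at least $s+j_0$, where $N$ is a quotient of such a geometry of depth at most $k$. Now apply the first part of Lemma~\ref{generic}.
\end{proof}

\section{Coextensions}

We now recover a matroid from one of its contractions. If $N$ is simple and $e\in E(N)$, then the \emph{lifts} of a point of $N/e$ are the elements in the corresponding parallel class.

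\begin{lemma}\label{dowlinglift}
Let $N$ be simple, and suppose that $\si(N/e)=T^k(Q)$, where $Q=Q_m(\Gamma)$ and $m\ge k+21$. Let $a=|\Gamma|$. Suppose that $\elem(N/z)=|Q|$ for all $z\in E(N)$, and that each restriction of $N$ of rank at most $21$ embeds in a Dowling geometry over a group of order $a$. Then $N$ is isomorphic to a quotient of $Q_{m+1}(\Gamma)$.
\end{lemma}
\begin{proof}
Let $V=\{1,\dotsc,m\}$ be the vertex set of $Q$. For $A\subseteq V$ with $4\le|A|\le 20$, let $N_A$ be the flat of $N$ consisting of $e$ and the lifts of $Q[A]$. Embed $N_A$ in a Dowling geometry $D$ of rank $|A|+1$ over a group of order $a$. Comparing sizes shows that $\si(D/e)=Q[A]$.

We may assume that this identification respects joints. If $a\ge 2$, then the joints are exactly the points on two or more lines of size at least $4$. If $a=1$, then isomorphisms of cliques preserve stars, and any star of $D$ may be taken as its set of joints.

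Call a set of points of $Q$ \emph{balanced} if its lifts do not span $e$. Let $U_0$ be the set of edges of $Q$, and let $U_v=Q[V-v]$ for $v\in V$. If $e$ is a joint of $D$, then $U_0\cap Q[A]$ is balanced. If $e$ is an edge of $D$ whose ends are identified to $v$, then $U_v\cap Q[A]$ is balanced.

\begin{claim}
There exists $v\in V\cup\{0\}$ such that $U_v\cap Q[A]$ is balanced for every $4$-element set $A$.
\end{claim}
\begin{proof}[Proof of claim:]
Otherwise choose a counterexample $A_v$ for each $v$. Let $A$ be the union of $A_0$ and the sets $A_v$ with $v\in A_0$, so $|A|\le 20$. The set $U_v\cap Q[A]$ is unbalanced when $v\in A_0\cup\{0\}$. For any other $v$ it contains $Q[A_0]$, so is again unbalanced. This contradicts the preceding paragraph.
\end{proof}

\begin{claim}
If $v=0$, then every joint has $a+1$ lifts. If $v\in V$, then $b_v$ has $a+1$ lifts and every edge at $v$ has two. In both cases, all other points have one lift.
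\end{claim}
\begin{proof}[Proof of claim:]
Points of $U_v$ are balanced, so have one lift. Let $x\in U_v$ be an edge, with lift $z$. For each point $y$ of $Q/x$, let $\mu(y)$ be the number of its lifts in $\si(N/z)$. Counting the excess of $e$ in $N/z$ gives
\[\sum_y(\mu(y)-1)=g_m-g_{m-1}-1=a(m-1).\]
Each $y$ corresponds to a line of $Q$ involving at most four vertices. The embedding of the relevant $N_A$ shows that $\mu(y)\le 2$ if $y$ is an edge, and $\mu(y)\le a+1$ if $y$ is a joint. Moreover $\mu(y)=1$ if the line is balanced.

If $v=0$, then only the $m-1$ joints of $Q/x$ can contribute to the sum. If $v\in V$, then only $b_v$ and the $a(m-2)$ edges at $v$ can contribute. In either case they must all attain their upper bounds. If $y$ involves neither end of $x$, then $\{x,y\}$ is a line of $Q$, so $\mu(y)$ is the number of lifts of $y$ in $N$. The claim follows by varying $x$.
\end{proof}

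If $a=1$ and $v=0$, then the points with two lifts form a star of $K_{m+1}$. By choosing a different star as the set of joints, we may assume that $v\in V$ whenever $a=1$.

Consider only sets $A$ that contain $v$, with no condition if $v=0$. By the claim, $|N_A|=1+g_{|A|}+a|A|=g_{|A|+1}$, so $N_A$ is all of $D$. If $v=0$, then its joints are $e$ and one lift of each $b_i$. If $v\in V$, then they are the unique lifts of the $b_i$ with $i\ne v$, together with two lifts of $b_v$.

These choices of lifts do not depend on $A$. This is clear if $a=1$. If $a\ge 2$, then the description of joints by lines of size at least $4$ shows that the choices agree for nested sets, and any two $4$-element sets can be compared through their union.

We thus have $m+1$ elements, which we call the joints of $N$, with the following properties. Each element of $N$ lies on a line through two joints, and any four joints are the joints of a Dowling geometry that is a flat of $N$. Let $b_0=e$ if $v=0$, and otherwise let $b_0$ be one of the two joints that lift $b_v$. No three of the remaining joints span $e$. So the elements on the lines through pairs of these remaining joints correspond bijectively to $E(Q)$, and long lines are preserved. Label these elements accordingly.

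To extend the labelling we use the following property of a rank-$4$ Dowling geometry. Choose one edge on each of its six coordinate lines. If three faces of the resulting tetrahedron are edge-triangles, then so is the fourth.

Fix a non-joint $p$ on the line through $b_0$ and $b_1$. For $i\ge 2$, let $[0,i;g]$ be the third point on the line through $p$ and $[1,i;g]$. Let $[0,1;g]$ be the third point on the line through $[1,2;1]$ and $[0,2;g]$. This labels each remaining non-joint exactly once. We check that
\[\{[0,i;g],\ [i,j;h],\ [0,j;gh]\}\]
is always collinear. For $i,j\ge 2$, use the tetrahedron completed by $p$, $[1,i;g]$ and $[1,j;gh]$. For $i=1$ and $j\ge 3$, use $[0,2;g]$, $[1,2;1]$ and $[2,j;h]$. For $(i,j)=(1,2)$, use $[0,3;gh]$, $[1,3;h]$ and $[2,3;1]$.

We have identified $E(N)$ with $E(Q_{m+1}(\Gamma))$ so that each line of $Q_{m+1}(\Gamma)$ has rank $2$ in $N$. Since $N$ is simple, Lemma~\ref{standard}(\ref{lineclosed}) shows that each flat of $N$ is a flat of $Q_{m+1}(\Gamma)$.
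\end{proof}

The projective analogue is easier, but needs a hypothesis on $|N|$.

\begin{lemma}\label{projectivelift}
Let $g_n=\frac{q^n-1}{q-1}$ and $m\ge k+4$. Let $N$ be simple, with $|N|=g_{m+1}$ and $\elem(N/z)=g_m$ for all $z\in E(N)$. If $\si(N/e)\cong T^k(\PG(m-1,q))$ for some $e$, then $N$ is isomorphic to a quotient of $\PG(m,q)$.
\end{lemma}
\begin{proof}
Let $x$ be a point of $N/e$ with $\mu$ lifts, and let $z$ be one of them. The $g_m-1$ lines through $z$ that avoid $e$ embed in $N/e$, so each has at most $q$ further points. They cover the $qg_m-\mu$ elements outside the line through $e$ and $z$, so $\mu\ge q$. The average value of $\mu$ is $q$, so equality holds throughout. Thus every line of $N$ has $q+1$ points.

A plane through $e$ has $q^2+q+1$ points. Any other plane embeds in $N/e$, so has at most that many. Hence all planes are projective. By the Veblen--Young theorem, the points and lines of $N$ are those of $\PG(m,q)$, and each flat of $N$ is a subspace.
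\end{proof}

Our last lemma undoes a truncation that is visible in every small contraction.

\begin{lemma}\label{erect}
If $r(M)\ge 4$ and every rank-$4$ contraction of $M$ simplifies to $T^k(\PG(k+3,q))$, then $M=T^k(N)$ for a matroid $N$ whose rank-$4$ contractions all simplify to $\PG(3,q)$.
\end{lemma}
\begin{proof}
Let $r=r(M)$. If $I$ is an independent set of corank $3$ or $4$, then the points and lines of $M/I$ form a projective geometry $P_I$ of rank $r(M/I)+k$. For $X\supseteq I$, let $\rho_I(X)$ be $|I|$ plus the rank of the image of $X$ in $P_I$. If $I$ has corank $4$ and $I\cup x$ has corank $3$, then $P_{I\cup x}=\si(P_I/x)$. So $\rho_I(X)=\rho_{I\cup x}(X)$ whenever $X\supseteq I\cup x$.

Define $\rho(X)=r_M(X)$ if $r_M(X)<r-4$. Otherwise let $\rho(X)=\rho_I(X)$, where $I\subseteq X$ is independent of size $r-4$. Any two choices of $I$ are joined by a sequence of single exchanges. Consecutive choices either have the same closure or have an independent union of corank $3$. So $\rho$ is well-defined, and clearly $\min(\rho,r)=r_M$.

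It suffices to check the rank axioms on the sets $X$, $X\cup x$, $X\cup y$ and $X\cup\{x,y\}$. If $r_M(X)\ge r-4$, then one choice of $I$ serves for all four. Otherwise $\rho=r_M$ on all four. Thus $\rho$ is the rank function of a matroid $N$ of rank $r+k$, and $M=T^k(N)$. Each rank-$4$ contraction of $N$ is a contraction of some $N/I$ as above, and $\si(N/I)=P_I$.
\end{proof}

\section{The main results}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
The listed sequences are uniform by Lemma~\ref{standard}. Conversely, let $(M_n)$ be uniform. The sequence $w_n=|M_n|$ is feasible, and every $M_n$ lies in the associated class $\cE$. For $n\ge m\ge 2$, every rank-$m$ contraction of $M_n$ simplifies to $M_m$. So $M_m$ is good by Theorem~\ref{good}. There are finitely many standard families of the relevant kind, so one of them satisfies $M_m\cong T^k(G_{m+k})$ for infinitely many $m$. By contraction, it does so for all $m\ge 2$.
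\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
Suppose that there are counterexamples of arbitrarily large rank for some $t$. They have no $U_{2,t+1}$-minor, so they satisfy $w_j(M)\le t^j$ by a theorem of Kung \cite{kung}. A diagonal argument gives a feasible sequence $w$ such that, for every $r_1$, some counterexample $M$ of rank at least $r_1$ has all its rank-$r_1$ contractions in $\cE$. Choose such an $M$ with $r_1$ large in terms of $w$. By Theorem~\ref{good}, we have $w_n=g_{n+k}$ for $n\ge 2$. We consider the three kinds in turn.

If the kind is free, then $d_3=0$, so no rank-$3$ contraction of $M$ has a triangle. A nonspanning circuit of $M$ would give such a contraction. Hence all circuits of $M$ are spanning, and $M$ is a truncation of a free matroid.

Suppose that the kind is Dowling. Let $r_2\ge 21$ be a rank at which Corollary~\ref{local} holds with $s=21$. Since $r_1$ is large, $M$ has a good contraction of rank $r_2$. Restore the elements of an independent contracted set one at a time. At each step we have a simple equable matroid $N$, of rank greater than $r_2$, and an element $e$ such that $N/e$ is good. Equability gives $\elem(N/z)=\elem(N/e)$ for all $z$. Each restriction of $N$ of rank at most $21$ is a restriction of a rank-$r_2$ contraction, which lies in $\cE$. So Lemma~\ref{dowlinglift} shows that $N$ is a quotient of a Dowling geometry, of depth $k$. Since $w_2=g_{k+2}$, Lemma~\ref{test} shows that $N$ is good. By induction, $M$ is good.

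Finally, suppose that the kind is projective. Each rank-$r_1$ member of $\cE$ has a good contraction of rank $4$. All its contractions have the prescribed numbers of points, so the same induction, using Lemmas~\ref{projectivelift} and~\ref{test}, shows that it is good. Every rank-$4$ contraction of $M$ is a contraction of such a matroid, and is therefore good. Lemma~\ref{erect} and Theorem~\ref{embedding} now give outcome (\ref{projective}).

In each case $M$ is not a counterexample, which completes the proof.
\end{proof}

\end{document}
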